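\documentclass[a4paper,11pt]{article}
\usepackage[width=16cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\setlist[enumerate,2]{label=(\alph*)}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sV}{\mathsf V}
\newcommand{\sH}{\mathsf H}
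\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\loc}{\mathrm{loc}}

\title{Sharp well-posedness in a simplified model\\ for viscoelastic phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lebesgue spaces of initial stresses in which the constant-mobility version of the Zhou--Zhang--E model for viscoelastic phase separation is well posed. Gau and Hopf proved well-posedness in dimensions $d\le3$, for regular potentials, when the transformed initial stress $z^0$ is bounded. For $d\le5$ and every non-negative semiconvex potential, singular ones included, we prove existence, uniqueness, an energy identity and a Lipschitz stability estimate for $z^0\in L^p$ whenever $H^1\hookrightarrow L^{2p'}$. For every other exponent we show that uniqueness can fail. In three dimensions the threshold is $p=3/2$, and the endpoint is well posed. In particular, finite-energy solutions are unique and satisfy the energy-dissipation balance if $d\le4$, whereas they need not be unique if $d\ge5$.
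\end{abstract}

{\small\noindent\textit{Keywords and phrases:} viscoelastic phase separation, Cahn--Hilliard equation, gradient flows, unconditional uniqueness, non-uniqueness, critical spaces.

\noindent\textit{MSC 2020:} 35A02, 35M33, 35G50, 35A15, 76A10.}

\section{Introduction}

When a polymer solution demixes, the slow polymer component carries a stress which influences the emerging pattern. Zhou, Zhang and E \cite{ZZE} model this by coupling a Cahn--Hilliard equation for the concentration $u$ to a relaxation law for a scalar bulk stress $q$. With unit mobility and without hydrodynamics, the system on a bounded domain $\Om\subset\R^d$ is
\[
\dot u=\Delta\mu,\qquad \mu=-\Delta u+F'(u)-A(u)q,\qquad \dot q=-\frac{q}{\tau(u)}-A(u)\dot u,
\]
with homogeneous Neumann conditions for $u$ and $\mu$. Here $F$ is the mixing potential, $A$ the bulk modulus and $\tau$ the relaxation time. Following Gau and Hopf \cite{GH}, let $K'=A$ and $z=q+K(u)$. The system becomes
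\begin{equation}\label{VPS}\tag{\textsf{VPS}}
\dot u=\Delta\big(-\Delta u+F'(u)-A(u)(z-K(u))\big),\qquad \dot z=-\frac{z-K(u)}{\tau(u)},
\end{equation}
which is a gradient flow, in a metric of type $H^{-1}\times L^2$, of
\[
\cE(u,z)=\int_\Om\Big(\frac12|\nabla u|^2+F(u)+\frac12(z-K(u))^2\Big)\dd x .
\]

This energy is in general not semiconvex, and the equation for $z$ does not smooth its initial value $z^0$. We ask how singular $z^0$ may be if the evolution is to remain determined by its data. Call $p\in[1,\infty]$, with conjugate exponent $p'$, \emph{admissible} if $H^1(\Om)\hookrightarrow L^{2p'}(\Om)$, that is,
\begin{equation}\label{adm}
p\ge1\quad(d=1),\qquad p>1\quad(d=2),\qquad p\ge d/2\quad(d\ge3).
\end{equation}
For $d\le5$ we prove that \eqref{VPS} is well posed for $z^0\in L^p(\Om)$ if $p$ is admissible, and we construct a counterexample to uniqueness which covers all remaining $p$.

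\subsection{Related literature}

The closest work is \cite{GH}, which treats $d\le3$, convex or $C^{1,1}$ domains, and potentials $F\in C^2(\R)$ of restricted growth. For $u^0\in H^1$ and $z^0\in L^\infty$, \cite[Theorem~2.4]{GH} gives existence, uniqueness, stability and the energy-dissipation balance. For $z^0\in L^2$, \cite[Theorem~2.6]{GH} gives existence, an energy inequality and weak--strong stability. Uniqueness and the balance for general finite-energy data are not obtained there, and data in the whole state space are covered only for constant $A$ and $\tau$. We settle the finite-energy problem and continue down to the optimal exponent. From \cite{GH} we take the variable $z$, the algebra behind the subgradient and monotonicity estimates, and the use of the relaxation equation to propagate bounds on $z$.

For degenerate mobilities, Gau, Hopf and Liero \cite{GHL} have since constructed weak solutions obeying an energy-dissipation inequality. Weak--strong uniqueness for hydrodynamic models with stress diffusion is studied by Brunk and Luk\'a\v cov\'a-Medvid'ov\'a \cite{BL}. We consider only constant mobility and no stress diffusion.

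Our existence proof uses minimising movements \cite{AGS}, and the extension to the closure of the energy domain is modelled on the convex theory \cite{Bre}. The condition we place on $z^0$ implies infinitesimal form boundedness, a standard notion for Schr\"odinger operators; see Maz'ya and Verbitsky \cite{MV}.

Scale-critical singularities are known to cause non-uniqueness in second-order flows. Examples are the harmonic map heat flow \cite{Cor,GGM} and Hardy--H\'enon equations \cite{CITT}. Our construction for the fourth-order system \eqref{VPS} works instead with the elliptic equation for $u$ at a fixed time. It uses a substitution of a classical kind, which trades a semilinear term for a quadratic gradient term; compare \cite{KK}.

\subsection{Outline}

Section~\ref{S:main} contains the setting, the strategy and the statements. In Section~\ref{S:prop} we study the relaxation equation and the subdifferential, and prove a chain rule. Well-posedness is proved in Section~\ref{S:wp} and non-uniqueness in Section~\ref{S:nu}.

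\section{Main results}\label{S:main}

\subsection{Basic concepts and hypotheses}

The following is assumed throughout, except that Corollary~\ref{C:sharp}(ii) allows every $d$.

\begin{assumption}\label{A}
$\Om\subset\R^d$, $1\le d\le5$, is a bounded Lipschitz domain. The potential $F:\R\to[0,\infty]$ is lower semicontinuous, and $h(s):=F(s)+\frac\beta2s^2$ is convex for some $\beta\ge0$. The mean concentration $m\in\R$ satisfies $F(m)<\infty$. Finally, $A,\tau\in W^{1,\infty}(\R)$, $\inf\tau>0$, and $K$ is a primitive of $A$.
\end{assumption}

Up to an additive constant, the Flory--Huggins and double-obstacle potentials are included. Constants $C$ may always depend on the objects in Assumption~\ref{A} and on a time horizon $T<\infty$. We write $\sigma=1/\tau$, $q=z-K(u)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Om)}$.

\paragraph{Spaces for the concentration.}
Let $\sV_m\subset H^1(\Om)$ and $\sH_m\subset H^1(\Om)^*$ be the affine subspaces of elements with mean $m$. Let $N=-\Delta:\sV_0\to\sH_0$ be the Neumann Laplacian, and give $\sH_0$ the scalar product $(v,w)_{-1}=\langle v,N^{-1}w\rangle$. Then
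\begin{equation}\label{interp}
\|w\|_2^2\le\|\nabla w\|_2\|w\|_{-1}\qquad(w\in\sV_0).
\end{equation}

\paragraph{Spaces for the stress.}
Put
\[
\|z\|_X=\sup_{\|v\|_{H^1}\le1}\int_\Om|z||v|\dd x,\qquad
\|z\|_Y=\sup_{\|v\|_{H^1}\le1}\int_\Om|z|v^2\dd x .
\]
Let $X$, respectively $Y$, consist of all $z\in L^1(\Om)$ such that $(|z|-k)_+\to0$ in the corresponding norm as $k\to\infty$. These Banach spaces are the closures of $L^\infty(\Om)$ in the two norms. Each contains every measurable function dominated in modulus by one of its elements. H\"older's inequality gives
\begin{equation}\label{XY}
Y\hookrightarrow X\hookrightarrow H^1(\Om)^*,\qquad L^2\hookrightarrow X,\qquad
\|zv\|_X\le\|z\|_Y\|v\|_{H^1},
\end{equation}
and $L^p\hookrightarrow Y$ for every admissible $p$. Since $d\le5$, we have $H^1\hookrightarrow L^3\hookrightarrow Y$, and the first of these embeddings is compact.

\paragraph{Solutions.}
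To allow $z\notin L^2$, we remove the term $\frac12\|z\|_2^2$ from $\cE$. Let $D=\{u\in\sV_m:F(u)\in L^1\}$, and let $\overline D$ be its closure in $\sH_m$. For $u\in D$ and $z\in X$ set
\[
\cJ(u,z)=\int_\Om\Big(\frac12|\nabla u|^2+W(u)-zK(u)\Big)\dd x,\qquad W:=F+\frac12K^2,
\]
and set $\cJ(u,z)=\infty$ for $u\notin D$. For $u\in D$, the Gateaux subdifferential $\partial\cJ(u,z)$ with respect to $u$ is the set of $\eta\in\sH_0$ such that
\[
\liminf_{\ve\searrow0}\frac{\cJ(u+\ve\varphi,z)-\cJ(u,z)}{\ve}\ge(\eta,\varphi)_{-1}
\qquad\text{for all }\varphi\in\sV_0.
\]
It is empty for $u\notin D$. Solving the second equation of \eqref{VPS} at almost every $x$ gives
\[
\cZ[u,z^0](t)=e^{-\int_0^t\sigma(u)}z^0+\int_0^te^{-\int_s^t\sigma(u)}\sigma(u(s))K(u(s))\dd s .
\]

\begin{definition}\label{D:sol}
A \emph{solution} with data $(u^0,z^0)\in\overline D\times X$ is a pair $(u,z)$ with $z=\cZ[u,z^0]$, where $u\in C([0,\infty);\sH_m)\cap L^2_\loc([0,\infty);H^1)$ is locally absolutely continuous in $\sH_m$ on $(0,\infty)$, $u(0)=u^0$, and
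\begin{equation}\label{GFE}
-\dot u(t)\in\partial\cJ(u(t),z(t))\qquad\text{for a.e. }t>0.
\end{equation}
The \emph{energy identity} on $[s,t]$ is
\begin{equation}\label{EI}
\cJ(u(t),z(t))+\int_s^t\Big(\|\dot u\|_{-1}^2+\int_\Om K(u)\dot z\dd x\Big)\dd t'=\cJ(u(s),z(s))<\infty.
\end{equation}
A solution with $u^0\in D$ is an \emph{energy solution} if \eqref{EI} holds with ``$\le$'' in place of ``$=$'' for $s=0$ and all $t\ge0$.
\end{definition}

Suppose that $F\in C^1(\R)$, $|F'(s)|\le C(1+|s|^\gamma)$ and $H^1\hookrightarrow L^{\gamma+1}$. Then $\cJ(\cdot,z)$ is Gateaux differentiable, and \eqref{GFE} says that for a.e.\ $t$ there is $\mu\in H^1$ with
\begin{equation}\label{weak}
\langle\dot u,\varphi\rangle=-\int_\Om\nabla\mu\cdot\nabla\varphi,\qquad
\int_\Om\mu\varphi=\int_\Om\nabla u\cdot\nabla\varphi+\big(F'(u)-A(u)q\big)\varphi
\qquad(\varphi\in H^1).
\end{equation}
If $z^0\in L^2$, then $\cE=\cJ+\frac12\|z\|_2^2$, and \eqref{EI} is equivalent to the energy-dissipation balance
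\begin{equation}\label{EDB}\tag{\textsf{EDB}}
\cE(u(t),z(t))+\int_s^t\Big(\|\dot u\|_{-1}^2+\int_\Om\frac{q^2}{\tau(u)}\dd x\Big)\dd t'=\cE(u(s),z(s)).
\end{equation}

The setting of \cite{GH} is the following special case of Assumption~\ref{A}:
\begin{equation}\label{R}\tag{R}
\begin{gathered}
d\le3,\quad \Om\text{ is convex or }C^{1,1},\quad \inf A>0,\quad F\in C^2(\R),\\
|F'(s)|\le C(1+|s|^\gamma)\text{ for some }\gamma<\infty\text{ if }d=2,\text{ and for }\gamma=5\text{ if }d=3.
\end{gathered}
\end{equation}
There, the two components of the gradient-flow equation for $\cE$ are \eqref{GFE} and the relaxation equation. The gradient-flow solutions of \cite[Theorems~2.4 and 2.6]{GH} have $u\in L^2_\loc([0,\infty);H^2)$ by \cite[Lemma~3.6]{GH}, so they are solutions in the sense of Definition~\ref{D:sol}.

\subsection{Strategy}

\paragraph{Uniqueness.}
Let $(w,y)$ be the difference of two solutions. The equation for $y$ contains the product $qw$, which need not lie in $L^2$. But $y$ enters the $H^{-1}$-estimate for $w$ only through a pairing with $w\in H^1$. It therefore suffices to estimate $y$ in $X$, and by \eqref{XY} this requires only $q\in Y$. The remaining term $\int|q|w^2$ is absorbed by $\|\nabla w\|_2^2$. This works uniformly in time, even at the critical exponent, because $|q(t)|$ is dominated by $|z^0|$ plus a subcritical function.

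\paragraph{Non-uniqueness.}
We take $z^0=-\Delta\phi$, where $\phi$ has small amplitude and oscillates infinitely often near a point. One solution stays in an interval on which $A$ is constant. To find another, we add a small positive multiple of a Hardy weight to $z^0$, which pushes $u$ upwards at that point. The oscillation of $\phi$ prevents $u$ from descending through a level where $A'>0$ inside a fixed ball, however small the perturbation is. This property survives when the perturbation is removed.

\subsection{Well-posedness and its sharpness}

For initial concentrations outside $D$ we use the condition
\begin{equation}\label{C}\tag{C}
d\le2,\qquad\text{or}\qquad W+\tfrac{\beta'}2s^2\text{ is convex for some }\beta'\ge0.
\end{equation}
Since $(K^2/2)''\ge-C(1+|s|)|A'(s)|$, it holds for every $A$ if $F(s)=s^2(1-s)^2$ or if $\{F<\infty\}$ is bounded. It holds for every $F$ if $sA'(s)$ is bounded.

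\begin{theorem}[Well-posedness]\label{T:wp}
Let $z^0\in Y$, for instance $z^0\in L^p(\Om)$ with $p$ admissible. Let $u^0\in D$, or let $u^0\in\overline D$ and assume \eqref{C}. Then there is exactly one solution $(u,z)$ with data $(u^0,z^0)$. It satisfies $u\in C((0,\infty);H^1)$ and \eqref{EI} for all $0<s\le t$. If $u^0\in D$, both properties extend to time $0$.

Moreover, every solution $(\tilde u,\tilde z)$ with data $(\tilde u^0,\tilde z^0)\in\overline D\times X$ satisfies
\begin{equation}\label{stab}
\sup_{[0,T]}\big(\|\tilde u-u\|_{-1}^2+\|\tilde z-z\|_X^2\big)+\int_0^T\|\nabla(\tilde u-u)\|_2^2\dd t
\le C\big(\|\tilde u^0-u^0\|_{-1}^2+\|\tilde z^0-z^0\|_X^2\big).
\end{equation}
The constant is independent of $(\tilde u,\tilde z)$. It depends on $u^0$ only through a bound for $\cJ(u^0,0)$, or, under \eqref{C}, for $\|u^0-m\|_{-1}$. It is uniform for $z^0$ in compact subsets of $Y$, and in bounded subsets of $L^p$ if $p>d/2$.
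\end{theorem}

The exponent $2$ is admissible exactly when $d\le4$. The next theorem draws the consequences in the norm $\|(w,y)\|_H=\|w\|_{-1}+\|y\|_2$ of the gradient structure.

\begin{theorem}[Finite-energy data]\label{T:fe}
Let $d\le4$.
\begin{enumerate}
\item Each $(u^0,z^0)\in D\times L^2$ has exactly one solution. It belongs to $C([0,\infty);H^1\times L^2)$ and satisfies \eqref{EDB} for all $0\le s\le t$.
\item The solution map is continuous from $(D\times L^2,\|\cdot\|_H)$ to $C([0,T];\sH_m\times L^2)$. Under \eqref{C} this holds on $\overline D\times L^2$, which is the whole state space $\sH_m\times L^2$ if $F$ is finite everywhere.
\item Let $(u_i,z_i)$, $i=1,2$, be solutions whose data lie in $D\times L^2$ and have $H$-distance $\varrho$. Then
\begin{equation}\label{Hlip}
\sup_{[0,T]}\|(u_2-u_1,z_2-z_1)\|_H\le C\varrho
\end{equation}
in each of the following cases:
\begin{enumerate}
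\item $\tau$ is constant;
\item $z_1^0\in L^{2p}$ for an admissible $p$;
\item \eqref{R} holds and $F''(s)\le C(1+|s|^\nu)$ for some $\nu\ge0$, with $\nu=4$ if $d=3$.
\end{enumerate}
Under \eqref{R} alone, \eqref{Hlip} holds with right-hand side $C(\varrho+\varrho^{1/2})$. In (a) and (b) the constant is independent of the second solution. In the other two statements it depends on the data only through a bound for the two initial energies.
\end{enumerate}
\end{theorem}

Energy solutions exist for all data in $D\times X$ (Proposition~\ref{P:X}). Outside $Y$ they need not be unique, even for smooth coefficients.

\begin{theorem}[Non-uniqueness]\label{T:nu}
Let $2\le d\le5$, let $\Om$ be the unit ball, and let $\tau\equiv1$. Assume that
\begin{enumerate}
\item $F\in C^2(\R)$ and $|F'(s)|\le C(1+|s|^\gamma)$, where $\gamma\ge1$ and $(d-2)\gamma<4$;
\item $A\in C^1(\R)$ is non-decreasing, $\inf A>0$, and $A$ is constant near $m$ but not on $(m,\infty)$.
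\end{enumerate}
Then there are $u^0\in D\cap L^\infty$ and $z^0\in X$, with $|z^0(x)|\le C|x|^{-2}$, which admit two distinct energy solutions.
\end{theorem}

For $d\in\{2,3\}$ these coefficients satisfy \eqref{R}, and $F$ may be the quartic double well. For $d\ge3$ the datum lies in the weak space $L^{d/2,\infty}$.

\begin{corollary}[Sharp thresholds]\label{C:sharp}
\leavevmode
\begin{enumerate}
\item Let $d\le5$ and $1\le p\le\infty$. Solutions with data in $D\times(L^p\cap X)$ are unique, for all domains and coefficients as in Assumption~\ref{A}, if and only if $p$ satisfies \eqref{adm}.
\item Let $d\ge1$ be arbitrary. Solutions with data in $D\times L^2$ are unique, for all such domains and coefficients, if and only if $d\le4$.
\end{enumerate}
Both statements remain true if only energy solutions are considered.
\end{corollary}

\begin{remark}[Scope]
We do not determine the Lebesgue threshold for $d\ge6$. We also leave open whether \eqref{C} can be dropped for $u^0\notin D$, and whether \eqref{Hlip} holds beyond the cases (a)--(c). For $u^0\in D$, uniqueness, the energy identity and \eqref{stab} need none of these additional conditions.
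\end{remark}

\section{Properties of the relaxation equation and the subdifferential}\label{S:prop}

We start with a convergence property of $X$. Let $a\in L^2(0,T;X)$, and let $b_n$ be uniformly bounded functions tending to $0$ in $L^2((0,T)\times\Om)$. Then
\begin{equation}\label{mult}
ab_n\to0\quad\text{in }L^2(0,T;X).
\end{equation}
Indeed, $\|ab_n\|_X\le C\|(|a|-k)_+\|_X+k\|b_n\|_2$, and we let first $n\to\infty$ and then $k\to\infty$. The same proof works with $L^2(\Om)$ in place of $X$.

\begin{lemma}[Relaxation equation]\label{L:ode}
Let $u\in L^2(0,T;H^1)$, $z^0\in X$ and $z=\cZ[u,z^0]$, and use the same notation with indices.
\begin{enumerate}
\item We have $z\in H^1(0,T;X)$ and, almost everywhere in $\Om$,
\begin{equation}\label{dom}
|z(t)|\le|z^0|+C\int_0^t(1+|u|)\dd s.
\end{equation}
\item With $w=u_2-u_1$ and $y=z_2-z_1$, almost everywhere in $\Om$,
\begin{equation}\label{diff}
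|y(t)|\le|y(0)|+\int_0^t\big(C|w|+|q_1|\,|\sigma(u_2)-\sigma(u_1)|\big)\dd s.
\end{equation}
\item If $u_n\to u$ in $L^2(0,T;L^2)$ and $z_n^0\to z^0$ in $X$, then $z_n\to z$ in $H^1(0,T;X)$.
\end{enumerate}
Statements (i) and (iii) also hold with $L^2(\Om)$ in place of $X$.
\end{lemma}

\begin{proof}
The formula for $\cZ$ gives \eqref{dom}. Hence $q$ and $\dot z=-\sigma(u)q$ belong to $L^2(0,T;X)$. Next,
\begin{equation}\label{ydot}
\dot y+\sigma(u_2)y=\sigma(u_2)\big(K(u_2)-K(u_1)\big)-\big(\sigma(u_2)-\sigma(u_1)\big)q_1 .
\end{equation}
Variation of constants gives (ii). For (iii) take $u_1=u$ and $u_2=u_n$. Since $\sigma$ is bounded and Lipschitz, the right-hand side of \eqref{ydot} tends to $0$ in $L^2(0,T;X)$ by \eqref{mult}. Thus $y\to0$ in $C([0,T];X)$, and then $\dot y\to0$ in $L^2(0,T;X)$. The proofs for $L^2(\Om)$ are identical.
\end{proof}

Since $|\int zK(u)|\le C\|z\|_X(1+\|\nabla u\|_2)$ for $u\in\sV_m$, we have
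\begin{equation}\label{coer}
\tfrac12\cJ(u,0)-C(1+\|z\|_X^2)\le\cJ(u,z)\le2\cJ(u,0)+C(1+\|z\|_X^2).
\end{equation}
If $u_n\rightharpoonup u$ in $H^1$, then $K(u_n)\rightharpoonup K(u)$ in $H^1$. With Fatou's lemma, this shows that $\cJ$ is sequentially lower semicontinuous under weak $H^1$-convergence of $u$ and strong $X$-convergence of $z$.

\begin{lemma}[Variational inequality]\label{L:vi}
Write $W=W_1+W_2$, where $W_1\ge0$ is convex and $W_2\in C^1(\R)$ satisfies $|W_2'(s)|\le C(1+|s|)$. For $u\in D$, $z\in X$ and $\eta\in\sH_0$, we have $\eta\in\partial\cJ(u,z)$ if and only if, for all $v\in D$,
\begin{equation}\label{VI}
\int_\Om\Big(\nabla u\cdot\nabla(v-u)+W_1(v)-W_1(u)+\big(W_2'(u)-A(u)z\big)(v-u)\Big)\dd x\ge(\eta,v-u)_{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By dominated convergence, $u\mapsto\int(\frac12|\nabla u|^2+W_2(u)-zK(u))$ is Gateaux differentiable on $H^1$. If $\eta\in\partial\cJ(u,z)$, take $\varphi=v-u$ and use $W_1(u+\ve\varphi)-W_1(u)\le\ve(W_1(v)-W_1(u))$. Conversely, if $u+\ve\varphi\in D$, insert it for $v$ in \eqref{VI} and divide by $\ve$. For all other $\ve$ the difference quotient of $\cJ$ is $+\infty$.
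\end{proof}

The \emph{standard splitting} $W_1=h$, $W_2=\frac12K^2-\frac\beta2s^2$ is always available. For it, $W_2'(u)-A(u)z=-\beta u-A(u)q$.

\begin{lemma}[Closedness]\label{L:closed}
Let $u_n\to u$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$. Let $z_n\to z$ in $L^2(0,T;X)$ and $\eta_n\rightharpoonup\eta$ in $L^2(0,T;\sH_0)$. If $\eta_n\in\partial\cJ(u_n,z_n)$ a.e.\ in $(0,T)$, then $\eta\in\partial\cJ(u,z)$ a.e.\ in $(0,T)$.
\end{lemma}

\begin{proof}
Use the standard splitting. We have $W_2'(u_n)\to W_2'(u)$ in $L^2(0,T;L^2)$. By \eqref{mult}, $A(u_n)z_n\to A(u)z$ in $L^2(0,T;X)$, hence in $L^2(0,T;(H^1)^*)$. Fix $v\in D$ and integrate \eqref{VI} over a measurable set $E\subset(0,T)$. The integrals of $|\nabla u_n|^2$ and $h(u_n)$ enter with a minus sign and are lower semicontinuous. All other terms converge. So the integrated inequality holds in the limit.

As $E$ is arbitrary, $u(t)\in D$ and \eqref{VI} holds for this $v$ at almost every $t$. The set $\{(v,\int h(v)):v\in D\}\subset H^1\times\R$ has a countable dense subset. Hence the exceptional set of times can be chosen independently of $v$.
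\end{proof}

The next estimate takes the place of an $L^\infty$-bound on the stress.

\begin{lemma}[Form bound]\label{L:form}
Let $z^0\in Y$, $B<\infty$ and $\ve>0$. There is $C$ such that
\[
\int_\Om(1+|z^0|+|b|)w^2\dd x\le\ve\|\nabla w\|_2^2+C\|w\|_{-1}^2
\qquad\text{for all }w\in\sV_0,\ \|b\|_3\le B.
\]
The constant is uniform for $z^0$ in compact subsets of $Y$, and in bounded subsets of $L^p$ if $p>d/2$.
\end{lemma}

\begin{proof}
The left-hand side is at most
\[
\|(|z^0|-k)_+\|_Y\|w\|_{H^1}^2+(1+k)\|w\|_2^2+B\|w\|_3^2.
\]
The first coefficient tends to $0$ as $k\to\infty$. It is $1$-Lipschitz in $z^0\in Y$, so the convergence is uniform on compact sets. Fix a large $k$ and apply Ehrling's lemma to the other terms, using the compactness of $H^1\hookrightarrow L^3$. If $p>d/2$, use instead $\int|z^0|w^2\le\|z^0\|_p\|w\|_{2p'}^2$ and the compactness of $H^1\hookrightarrow L^{2p'}$.
\end{proof}

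\begin{proposition}[Chain rule]\label{P:chain}
Let $(u,z)$ be a solution with $z^0\in Y$, $u\in L^\infty(0,T;H^1)$ and $\dot u\in L^2(0,T;\sH_0)$. Then \eqref{EI} holds for all $0\le s\le t\le T$, and $u\in C([0,T];H^1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Subgradient estimate.}
Fix a time at which \eqref{GFE} holds, and let $v\in D$, $w=v-u$. Then
\begin{align*}
\cJ(v,z)-\cJ(u,z)=\int_\Om\Big(&\nabla u\cdot\nabla w+h(v)-h(u)-\beta uw+\tfrac12|\nabla w|^2-\tfrac\beta2w^2\\
&+\tfrac12(K(v)-K(u))^2-q\,(K(v)-K(u))\Big)\dd x.
\end{align*}
We use \eqref{VI} and, as in \cite[Proposition~3.4]{GH}, the bound $|K(v)-K(u)-A(u)w|\le\frac12\|A'\|_\infty w^2$. This gives
\[
\cJ(v,z)-\cJ(u,z)\ge-(\dot u,w)_{-1}+\frac12\|\nabla w\|_2^2-\frac12\int_\Om(\beta+\|A'\|_\infty|q|)w^2\dd x.
\]
By \eqref{dom}, $|q(t)|\le|z^0|+b(t)$ with $b\in L^\infty(0,T;L^3)$. Lemma~\ref{L:form} therefore yields
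\begin{equation}\label{subgrad}
\cJ(v,z)-\cJ(u,z)\ge-(\dot u,w)_{-1}-C\|w\|_{-1}^2,
\end{equation}
with $C$ independent of time.

\emph{Step 2: Distributional derivative.}
The curve $u$ is weakly continuous in $H^1$, so $J(t):=\cJ(u(t),z(t))$ is lower semicontinuous on $[0,T]$. It is integrable, by \eqref{coer} and by \eqref{subgrad} with $v=m$. For a.e.\ $t$ and every $s\in[0,T]$, \eqref{subgrad} gives
\begin{equation}\label{incr}
J(s)-J(t)\ge-(\dot u(t),u(s)-u(t))_{-1}-C\|u(s)-u(t)\|_{-1}^2-\int_\Om K(u(s))(z(s)-z(t))\dd x.
\end{equation}
Put $s=t+k$, multiply by a non-negative test function in $t$, integrate, and divide by $k$. The difference quotients of $u$ and $z$ converge locally in $L^2(\sH_0)$ and $L^2(X)$. The translates of $K(u)$ converge locally in $L^2(H^1)$. The quadratic term contributes $O(|k|)$. Letting $k\searrow0$ and $k\nearrow0$, we find
\[
J'=-\|\dot u\|_{-1}^2-\int_\Om K(u)\dot z\dd x\quad\text{in }\mathcal D'(0,T).
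\]
Thus $J$ agrees almost everywhere with an absolutely continuous function $\bar J$ having this derivative.

\emph{Step 3: All times.}
Fix $s\in[0,T]$. Lower semicontinuity gives $J(s)\le\bar J(s)$. Since $\dot u\in L^2$ and $1/|t-s|$ is not integrable near $s$, there are times $t_n\to s$ with $|t_n-s|\,\|\dot u(t_n)\|_{-1}^2\to0$ at which \eqref{incr} holds and $J=\bar J$. Also $\|u(s)-u(t_n)\|_{-1}\le C|s-t_n|^{1/2}$. The right-hand side of \eqref{incr} at $t=t_n$ thus tends to $0$, so $J(s)\ge\bar J(s)$. This proves \eqref{EI}.

Finally, $J$, $\int K(u)^2$ and $\int zK(u)$ are continuous in time, and hence so is $\frac12\|\nabla u\|_2^2+\int F(u)$. Both summands are lower semicontinuous, so both are continuous. Together with weak continuity this gives $u\in C([0,T];H^1)$.
\end{proof}

\section{Existence, uniqueness, and stability}\label{S:wp}

\subsection{Proof of Theorem~\ref{T:wp}}

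We first prove a priori bounds and a stability estimate in which only one of the two solutions needs additional properties. We then construct a solution with those properties.

\begin{lemma}[A priori estimates]\label{L:apriori}
\leavevmode
\begin{enumerate}
\item For every solution, $\sup_{[0,T]}\|u-m\|_{-1}^2+\int_0^T\cJ(u,0)\dd t$ is bounded in terms of $\|u^0-m\|_{-1}$ and $\|z^0\|_X$.
\item For every energy solution, $\sup_{[0,T]}\cJ(u,0)+\int_0^T\|\dot u\|_{-1}^2\dd t$ is bounded in terms of $\cJ(u^0,0)$ and $\|z^0\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega(t)=1+\|z^0\|_X+\int_0^t\|\nabla u\|_2\dd s$. By \eqref{dom},
\begin{equation}\label{zX}
\|z\|_X\le C\omega,\qquad\|\dot z\|_X\le C(\omega+\|\nabla u\|_2).
\end{equation}
For (i), take $v=m$ in \eqref{VI} with the standard splitting:
\[
\frac12\ddt\|u-m\|_{-1}^2+\|\nabla u\|_2^2+\int_\Om h(u)\le C\big(1+\|u-m\|_2^2+\omega\|\nabla u\|_2\big).
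\]
Add $\frac12\ddt\omega^2=\omega\|\nabla u\|_2$ and use \eqref{interp} and Young's inequality. This gives
\[
\ddt\big(\|u-m\|_{-1}^2+\omega^2\big)+\|\nabla u\|_2^2+\int_\Om h(u)\le C\big(\|u-m\|_{-1}^2+\omega^2\big).
\]
Gronwall's lemma proves (i), since $\cJ(u,0)\le C(1+\|\nabla u\|_2^2)+\int h(u)$.

For (ii), insert \eqref{coer}, \eqref{zX} and $|\int K(u)\dot z|\le C(1+\|\nabla u\|_2)\|\dot z\|_X$ into the energy inequality. We obtain
\begin{equation}\label{gron}
\cJ(u(t),0)+\int_0^t\|\dot u\|_{-1}^2\dd s\le C+C\int_0^t\|\nabla u\|_2^2\dd s,
\end{equation}
with $C$ depending on the stated quantities. Apply Gronwall's lemma again.
\end{proof}

\begin{proposition}[Stability]\label{P:stab}
Let $(u_i,z_i)$, $i=1,2$, be solutions with $z_1^0\in Y$. Assume $u_1\in L^\infty(0,T;H^1)$ or \eqref{C}. Then \eqref{stab} holds for their difference. The constant depends only on $z_1^0$, with the uniformity of Lemma~\ref{L:form}, and on a bound for $\|u_1\|_{L^\infty(0,T;H^1)}$ or, under \eqref{C}, for $\|u_1^0-m\|_{-1}$.
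\end{proposition}

\begin{proof}
Let $w=u_2-u_1$, $y=z_2-z_1$ and $S_i=W_2'(u_i)-A(u_i)z_i$. Test the inequality \eqref{VI} of each solution with the other solution and add:
\[
\frac12\ddt\|w\|_{-1}^2+\|\nabla w\|_2^2\le-\int_\Om(S_2-S_1)w\dd x.
\]
With the standard splitting, $S_1-S_2=\beta w+(A(u_2)-A(u_1))q_1+A(u_2)(q_2-q_1)$. Hence
\begin{equation}\label{Sdiff}
|S_2-S_1|\le C(1+|z_1|)|w|+C|u_1||w|+C|y|.
\end{equation}
By \eqref{dom} and Lemma~\ref{L:apriori}(i), $|z_1(t)|\le|z_1^0|+b$ on $[0,T]$, where $\|b\|_3\le C$. So Lemma~\ref{L:form} controls the contribution of the first term. The third contributes at most $C\|y\|_X\|\nabla w\|_2$. For the second there are three cases.
\begin{itemize}
\item If $u_1\in L^\infty(0,T;H^1)$, Lemma~\ref{L:form} applies again.
\item If $W+\frac{\beta'}2s^2$ is convex, use the splitting with $W_2=-\frac{\beta'}2s^2$. Then \eqref{Sdiff} holds without its second term.
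\item If $d\le2$, the inequality $\|w\|_4^2\le C\|w\|_2\|\nabla w\|_2$ and \eqref{interp} give
\[
\int_\Om|u_1|w^2\le C\|u_1\|_2\|w\|_{-1}^{1/2}\|\nabla w\|_2^{3/2}\le\ve\|\nabla w\|_2^2+C_\ve\|u_1\|_2^4\|w\|_{-1}^2.
\]
Here $\|u_1\|_2^4$ is bounded in $L^1(0,T)$ by \eqref{interp} and Lemma~\ref{L:apriori}(i).
\end{itemize}
In each case there is $\Lambda_1\ge0$, with controlled norm in $L^1(0,T)$, such that
\begin{equation}\label{west}
\ddt\|w\|_{-1}^2+\|\nabla w\|_2^2\le\Lambda_1\|w\|_{-1}^2+C\|y\|_X^2.
\end{equation}

By \eqref{diff} and \eqref{XY},
\[
\|y(t)\|_X\le\Theta(t):=\|y(0)\|_X+\int_0^t\Lambda_2\|\nabla w\|_2\dd s,\qquad\Lambda_2:=C(1+\|q_1\|_Y).
\]
Since $\|q_1\|_Y\le\|z_1^0\|_Y+C(1+\|b\|_3+\|u_1\|_{H^1})$, the function $\Lambda_2$ is controlled in $L^2(0,T)$. Add $\ddt\Theta^2\le\frac12\|\nabla w\|_2^2+2\Lambda_2^2\Theta^2$ to \eqref{west}:
\[
\ddt\big(\|w\|_{-1}^2+\Theta^2\big)+\frac12\|\nabla w\|_2^2\le(C+\Lambda_1+2\Lambda_2^2)\big(\|w\|_{-1}^2+\Theta^2\big).
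\]
The differentiated quantity is locally absolutely continuous on $(0,T]$ and continuous at $0$. Gronwall's lemma gives \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wp}]
\emph{Step 1: Construction for $u^0\in D$.}
Fix $\kappa>0$ and put $t_n=n\kappa$, $z_\kappa(0)=z^0$. Given $u^n$ and $z_\kappa(t_n)$, let $u^{n+1}\in D$ minimise
\[
v\mapsto\cJ(v,z_\kappa(t_n))+\frac1{2\kappa}\|v-u^n\|_{-1}^2.
\]
A minimiser exists by \eqref{coer} and lower semicontinuity. On $(t_n,t_{n+1}]$ set $\bar u_\kappa=u^{n+1}$, $z_\kappa=\cZ[\bar u_\kappa,z^0]$ and $\underline z_\kappa=z_\kappa(t_n)$. Let $\hat u_\kappa$ be the piecewise affine interpolant of the $u^n$. Minimality gives
\[
-\partial_t\hat u_\kappa\in\partial\cJ(\bar u_\kappa,\underline z_\kappa)\quad\text{a.e.}
\]
Comparing $u^{n+1}$ with $u^n$ and summing, we find at every node $t>0$ that
\[
\cJ(\bar u_\kappa(t),z_\kappa(t))+\int_0^t\Big(\frac12\|\partial_t\hat u_\kappa\|_{-1}^2+\int_\Om K(\bar u_\kappa)\dot z_\kappa\dd x\Big)\dd s\le\cJ(u^0,z^0).
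\]
Thus \eqref{gron} holds at the nodes, with $\bar u_\kappa$ for $u$ and $\partial_t\hat u_\kappa$ for $\dot u$. For small $\kappa$, the discrete Gronwall lemma bounds $\bar u_\kappa,\hat u_\kappa$ in $L^\infty(0,T;H^1)$ and $\partial_t\hat u_\kappa$ in $L^2(0,T;\sH_0)$. It follows that $\|\bar u_\kappa-\hat u_\kappa\|_{-1}\le C\sqrt\kappa$ and, by \eqref{zX}, $\|\underline z_\kappa-z_\kappa\|_X\le C\kappa$.

By the Arzel\`a--Ascoli theorem, \eqref{interp} and a diagonal argument, there is a sequence $\kappa\to0$ along which $\hat u_\kappa$ and $\bar u_\kappa$ converge to some $u$ in $L^\infty(0,T;L^2)$ for every $T$. Lemma~\ref{L:ode}(iii) gives $\underline z_\kappa\to z:=\cZ[u,z^0]$ in $L^\infty(0,T;X)$. By Lemma~\ref{L:closed}, $(u,z)$ is a solution. It has $u\in L^\infty(0,T;H^1)$ and $\dot u\in L^2(0,T;\sH_0)$.

\emph{Step 2: Conclusion for $u^0\in D$.}
Proposition~\ref{P:chain} gives \eqref{EI} and continuity in $H^1$. Apply Proposition~\ref{P:stab} with the constructed solution as $(u_1,z_1)$. This gives \eqref{stab}, and hence uniqueness among all solutions. The stated dependence of the constant follows from Lemma~\ref{L:apriori}(ii).

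\emph{Step 3: Data $u^0\in\overline D$ under \eqref{C}.}
Uniqueness and \eqref{stab} follow from Proposition~\ref{P:stab}. For existence, take $u_n^0\in D$ with $u_n^0\to u^0$ in $\sH_m$, and let $(u_n,z_n)$ be the solutions with data $(u_n^0,z^0)$. By Proposition~\ref{P:stab} they converge in $C([0,T];\sH_m\times X)$, and $u_n$ converges in $L^2(0,T;H^1)$. The limit $(u,z)$ satisfies $z=\cZ[u,z^0]$ by Lemma~\ref{L:ode}(iii).

Fix $s\in(0,T)$. Lemma~\ref{L:apriori}(i) provides $s_n\in(0,s)$ with $\cJ(u_n(s_n),0)\le C/s$. By \eqref{EI}, the solution restarted at $s_n$ is an energy solution. So Lemma~\ref{L:apriori}(ii) bounds $\dot u_n$ in $L^2(s,T;\sH_0)$. Lemma~\ref{L:closed}, applied on each such interval $(s,T)$, shows that $(u,z)$ is a solution.

For almost every $s>0$ we have $u(s)\in D$, and $z(s)\in Y$ by \eqref{dom}. Step~2, applied from these times, gives \eqref{EI} and continuity in $H^1$ on $(0,\infty)$.
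\end{proof}

\subsection{Proof of Theorem~\ref{T:fe}}

\emph{Step 1: Statements (i) and (ii).}
For $d\le4$ we have $L^2\hookrightarrow Y$, so Theorem~\ref{T:wp} applies. Lemma~\ref{L:ode}(i) gives $z\in H^1(0,T;L^2)$, and \eqref{EI} becomes \eqref{EDB}. If data converge in $\|\cdot\|_H$, then \eqref{stab} gives convergence of the concentrations in $C([0,T];\sH_m)\cap L^2(0,T;H^1)$. The stresses converge in $C([0,T];L^2)$ by Lemma~\ref{L:ode}(iii).

\smallskip
\emph{Step 2: Cases (a) and (b).}
Write $w=u_2-u_1$ and $y=z_2-z_1$. By \eqref{stab},
\begin{equation}\label{wrho}
\sup_{[0,T]}\|w\|_{-1}+\|w\|_{L^2(0,T;H^1)}\le C\varrho,
\end{equation}
so only $\|y\|_2$ remains to be estimated. In case (a) the last term in \eqref{diff} vanishes. In case (b) we may assume $p\le2$. Then $q_1\in L^2(0,T;L^{2p})$ by \eqref{dom} and $H^1\hookrightarrow L^4$, and
\[
\|q_1w\|_2\le\|q_1\|_{2p}\|w\|_{2p'}\le C\|q_1\|_{2p}\|w\|_{H^1}.
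\]
In both cases \eqref{diff} and \eqref{wrho} give \eqref{Hlip}.

\smallskip
\emph{Step 3: The H\"older estimate under \eqref{R}.}
From now on, constants depend on the data only through a bound for the initial energies. This is true in \eqref{wrho} because $2>d/2$. By \eqref{EDB}, the quantities $\|u_i(t)\|_{H^1}$, $\|q_i(t)\|_2$ and $\|\dot u_i\|_{L^2(0,T;\sH_0)}$ are bounded.

We use the following facts from \cite[Proposition~3.4(i) and Lemma~3.2]{GH}, valid under \eqref{R}. Whenever \eqref{GFE} holds with $z\in L^2$, we have $u\in H^2$ with zero normal derivative, and $\mu=-\Delta u+F'(u)-A(u)q$ lies in $H^1$ and satisfies \eqref{weak}. Also $\|v\|_{H^2}\le C\|\Delta v\|_2$ for $v\in H^2$ with zero mean and zero normal derivative.

Multiplying the formula for $\mu_i$ by $-\Delta u_i$ gives
\[
\|\Delta u_i\|_2^2\le\|\nabla\mu_i\|_2\|\nabla u_i\|_2+\beta\|\nabla u_i\|_2^2+C\|q_i\|_2\|\Delta u_i\|_2.
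\]
Hence $\|u_i\|_{H^2}^2\le C(1+\|\dot u_i\|_{-1})$, and $u_i$ is bounded in $L^4(0,T;H^2)$. By \eqref{diff} and Agmon's inequality $\|v\|_\infty^2\le C\|v\|_{H^1}\|v\|_{H^2}$,
\begin{equation}\label{yinf}
\|y(t)\|_2\le\varrho+C\int_0^t\|w\|_\infty\dd s\le\varrho+C\int_0^t\|w\|_{H^1}^{1/2}\|\Delta w\|_2^{1/2}\dd s.
\end{equation}
By \eqref{wrho}, this is at most $\varrho+C\varrho^{1/2}$.

\smallskip
\emph{Step 4: Case (c).}
Put $b=1+|q_1|+|u_1|^\nu+|u_2|^\nu$. Then $|\mu_2-\mu_1+\Delta w|\le C(b|w|+|y|)$. Moreover $\int_0^T\|b\|_2^8\dd t\le C$. For $d\le2$ this follows from the $H^1$-bound. For $d=3$ it follows from
\[
\big\||u_i|^4\big\|_2^8\le\big(\|u_i\|_6^6\|u_i\|_\infty^2\big)^4\le C\|u_i\|_{H^2}^4.
\]
Testing the equation for $w$ with $w$ gives $\frac12\ddt\|w\|_2^2=\int(\mu_2-\mu_1)\Delta w$. Using $\|w\|_\infty\le C\|w\|_2^{1/4}\|\Delta w\|_2^{3/4}$ and Young's inequality, we get
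\[
\ddt\|w\|_2^2+\|\Delta w\|_2^2\le C\|b\|_2^8\|w\|_2^2+C\|y\|_2^2.
\]
Multiply by $t$ and apply Gronwall's lemma to $t\|w(t)\|_2^2$. By \eqref{wrho},
\[
Q(t):=\int_0^ts\|\Delta w\|_2^2\dd s\le C\varrho^2+C\int_0^t\|y\|_2^2\dd s.
\]
H\"older's inequality with exponents $4,4,2$ bounds the last integral in \eqref{yinf} by
\[
C\varrho^{1/2}Q(t)^{1/4}\Big(\int_0^ts^{-1/2}\dd s\Big)^{1/2}.
\]
Therefore $\|y(t)\|_2^2\le C(\varrho^2+Q(t))\le C\varrho^2+C\int_0^t\|y\|_2^2\dd s$. Gronwall's lemma proves \eqref{Hlip}.\qed

\section{Non-uniqueness}\label{S:nu}

\subsection{Compactness, initial data, and an elliptic lower bound}

\begin{proposition}[Energy solutions]\label{P:X}
Let $(u^0,z^0)\in D\times X$.
\begin{enumerate}
\item Let $(u_n,z_n)$ be energy solutions with data $(u^0,z_n^0)$, where $z_n^0\to z^0$ in $X$. Then a subsequence converges in $C([0,T];L^2\times X)$, for every $T$, to an energy solution with data $(u^0,z^0)$.
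\item An energy solution with data $(u^0,z^0)$ exists. If $\Om$ is a ball and the data are radial, it can be chosen radial.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{L:apriori}(ii) and the Arzel\`a--Ascoli theorem, along a subsequence $u_n\to u$ in $C([0,T];L^2)$, $\dot u_n\rightharpoonup\dot u$ in $L^2(0,T;\sH_0)$, and $u_n(t)\rightharpoonup u(t)$ in $H^1$ for every $t$. Lemma~\ref{L:ode}(iii) gives $z_n\to\cZ[u,z^0]$ in $H^1(0,T;X)$. The limit is a solution by Lemma~\ref{L:closed}. Since $K(u_n)\rightharpoonup K(u)$ in $L^2(0,T;H^1)$, the term $\int_0^t\int K(u_n)\dot z_n$ converges. The energy inequality follows by lower semicontinuity.

(ii) Truncate $z^0$ at the levels $\pm n$ and apply Theorem~\ref{T:wp} and (i). For radial data the approximate solutions are radial by uniqueness, and so is their limit.
\end{proof}

For the rest of the section, assume the hypotheses of Theorem~\ref{T:nu}. The formulation \eqref{weak} then applies. Since $(d-2)\gamma<4$, we can fix a finite $r>d/2$ with $H^1\hookrightarrow L^{\gamma r}$.

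\paragraph{Radial coordinate.}
Let $\Gamma(x)=\int_{|x|}^1s^{1-d}\dd s$. This function is harmonic away from the origin and belongs to $L^{r'}(\Om)$. We regard radial functions as functions of $\xi=\Gamma(x)$. Thus $\xi=0$ is the boundary and $\xi=\infty$ is the origin. A prime on a radial function denotes $\mathrm d/\mathrm d\xi$. With $c_d=|S^{d-1}|$,
\begin{equation}\label{radial}
\Delta v=|\nabla\Gamma|^2v'',\qquad
\int_\Om v|\nabla\Gamma|^2\dd x=c_d\int_0^\infty v\dd\xi,\qquad
\|\nabla v\|_2^2=c_d\int_0^\infty(v')^2\dd\xi.
\end{equation}
The trace theorem and the last identity give $|v(\xi)|\le C(1+\sqrt\xi)\|v\|_{H^1}$.

Define the Hardy weight
\[
P=\Gamma^{-2}|\nabla\Gamma|^2\mathbf 1_{\{\Gamma>1\}},\qquad 0\le P(x)\le C|x|^{-2}.
\]
For any $v\in H^1$, the spherical mean $v_*$ of $|v|$ satisfies $\|v_*\|_{H^1}\le\|v\|_{H^1}$. So for $R\ge1$,
\begin{equation}\label{tail}
\int_{\{\Gamma>R\}}P|v|\dd x=c_d\int_R^\infty\xi^{-2}v_*\dd\xi\le CR^{-1/2}\|v\|_{H^1}.
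\end{equation}
As $P$ is bounded on $\{\Gamma\le R\}$, it follows that $P\in X$.

\paragraph{Levels.}
Choose $\rho>0$ such that $A$ equals a constant $A_0$ on $I_0=[m-2\rho,m+2\rho]$. Let
\[
G(s)=\int_0^s\frac{\mathrm ds'}{A(s')},
\]
an increasing bi-Lipschitz $C^2$-diffeomorphism of $\R$. There is $s_1>m+2\rho$ with $A'(s_1)>0$. Put $c=G(s_1)$ and choose $a,\delta>0$ such that
\begin{equation}\label{levels}
2A_0\delta\le\rho,\qquad A'\circ G^{-1}\ge a\quad\text{on }[c-3\delta,c+3\delta].
\end{equation}
Since $A'$ vanishes on $I_0$,
\begin{equation}\label{ell}
\ell:=G^{-1}(c-2\delta)>m+2\rho.
\end{equation}

\paragraph{Initial data.}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $M\ge1$ and $R\ge2$ define
\[
\phi(\xi)=\delta\,\chi(\xi/R)\sin(M\log\xi).
\]
Then $|\phi|\le\delta$ and $\xi|\phi'|+\xi^2|\phi''|\le C_M$, and $\phi$ vanishes for $\xi\le R/2$. Let $\Delta\phi$ denote the pointwise Laplacian away from the origin. It satisfies $|\Delta\phi|\le C_MP\mathbf 1_{\{\Gamma>R/2\}}$. By \eqref{radial} and \eqref{tail}, for each $M$ and all sufficiently large $R$,
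\begin{equation}\label{small}
\|\nabla\phi\|_2+\|\Delta\phi\|_X\le1.
\end{equation}
Let $\phi_0$ be $\phi$ minus its mean, and set
\begin{equation}\label{data}
u^0=m+A_0\phi_0,\qquad z^0=-\Delta\phi.
\end{equation}
Then $|u^0-m|\le\rho$, $z^0\in X$ and $|z^0|\le C_M|x|^{-2}$. Moreover,
\begin{equation}\label{ibp}
\int_\Om z^0\varphi\dd x=\int_\Om\nabla\phi\cdot\nabla\varphi\dd x\qquad(\varphi\in H^1).
\end{equation}
Indeed, this holds for $\varphi$ vanishing near the origin, such functions are dense in $H^1$ because $d\ge2$, and both sides are continuous. Under \eqref{small}, the quantities $\cJ(u^0,0)$ and $\|z^0\|_X$ are bounded independently of $M$ and $R$.

The next lemma is the core of the construction. Its conclusion does not depend on the size of $\ve$.

\begin{lemma}[Elliptic lower bound]\label{L:ell}
For every $L>0$ there are $M\ge1$ and $R_0\ge2$ with the following property. Let $R\ge R_0$, $\theta\in[\frac12,1]$ and $\ve>0$. Let $u\in H^1$ and $g\in L^r$ be radial, with $\|u\|_{H^1}+\|g\|_r\le L$ and
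\begin{equation}\label{elleq}
-\Delta u=\theta A(u)(-\Delta\phi+\ve P)+g\quad\text{in }\mathcal D'(\Om\setminus\{0\}).
\end{equation}
Then $u\ge\ell$ on $\{\Gamma>R\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: Removing $g$.}
Put $\tilde g=g/(A(u)|\nabla\Gamma|^2)$ and $\psi(\xi)=-\int_\xi^\infty(s-\xi)\tilde g(s)\dd s$. Then $-\psi''=\tilde g$. By \eqref{radial} and H\"older's inequality,
\[
|\psi(\xi)|+\xi|\psi'(\xi)|\le\int_\xi^\infty s|\tilde g(s)|\dd s\le CL\,\|\Gamma\|_{L^{r'}(\{\Gamma>\xi\})}.
\]
So $\psi$ is continuous on $[0,\infty)$ with $|\psi(0)|\le CL$, and there is $R_0=R_0(L)\ge2$ such that
\begin{equation}\label{psi}
|\psi(\xi)|+\xi|\psi'(\xi)|\le\delta\qquad(\xi\ge R_0).
\end{equation}

\emph{Step 2: A concave function.}
By \eqref{elleq}, $u\in W^{2,r}_\loc(0,\infty)$. The function $U=G(u)$ satisfies $U''=u''/A(u)-A'(u)(U')^2$. Hence $V:=U-\theta\phi-\psi$ solves
\[
-V''=A'(u)(U')^2+\theta\ve\,\xi^{-2}\mathbf 1_{\{\xi>1\}}\ge0.
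\]
Thus $V'$ is non-increasing. It lies in $L^2(1,\infty)$, because $U'$, $\phi'$ and $\psi'$ do. So $V'\ge0$, $V'(\infty)=0$, and
\begin{equation}\label{Vprime}
V'(\xi)=\int_\xi^\infty A'(u)(U')^2\dd s+\frac{\theta\ve}{\xi}\qquad(\xi\ge1).
\end{equation}
In particular $V(\xi)\to\infty$ as $\xi\to\infty$. By the trace bound and Step~1, there is $\Lambda=\Lambda(L)\ge\delta$, independent of $M,R,\theta,\ve$, with $c-V(0)\le\Lambda$.

\emph{Step 3: $V(R)>c$ if $M$ is large.}
Suppose $V(R)\le c$. Then $V(\xi_1)=c$ for some $\xi_1\ge R$. Concavity gives $\xi_1V'(\xi_1)\le V(\xi_1)-V(0)\le\Lambda$, so
\[
0\le V'\le\Lambda/\xi_1\quad\text{on }[\xi_1,\infty).
\]
Let $\lambda=\delta/\Lambda\le1$ and $I=[\xi_1,(1+\lambda)\xi_1]$. On $I$ we have $c\le V\le c+\delta$, and therefore $|U-c|\le3\delta$. By \eqref{levels} and \eqref{Vprime},
\[
a\int_I(U')^2\dd\xi\le V'(\xi_1)\le\Lambda/\xi_1.
\]
Now $\theta\phi'=U'-(V'+\psi')$, and $|V'+\psi'|\le2\Lambda/\xi_1$ on $I$ by \eqref{psi}. Since $\theta\ge\frac12$ and $|I|\le\xi_1$,
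\begin{equation}\label{upper}
\xi_1\int_I(\phi')^2\dd\xi\le\frac{8\Lambda}a+32\Lambda^2.
\end{equation}
On the other hand, $\phi'=\delta M\xi^{-1}\cos(M\log\xi)$ and $\xi_1/\xi\ge\frac12$ on $I$. Hence
\[
\xi_1\int_I(\phi')^2\dd\xi\ge\frac{\delta^2M^2}2\int_I\cos^2(M\log\xi)\frac{\mathrm d\xi}\xi
\ge\frac{\delta^2M^2}4\Big(\log(1+\lambda)-\frac1M\Big).
\]
This contradicts \eqref{upper} once $M$ is large, depending only on $L$. For such $M$ we have $V>c$ on $[R,\infty)$. There $U\ge c-2\delta$, that is, $u\ge\ell$.
\end{proof}

\subsection{Proofs of Theorem~\ref{T:nu} and Corollary~\ref{C:sharp}}

\begin{proof}[Proof of Theorem~\ref{T:nu}]
We use the data \eqref{data}. In Steps~1 and~2, $M$ and $R$ are arbitrary subject to \eqref{small}, and no constant depends on them. They are fixed in Step~3. Since $\tau\equiv1$, any solution has
\[
z(t)=e^{-t}z(0)+\zeta(t),\qquad\zeta(t)=\int_0^te^{s-t}K(u(s))\dd s.
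\]

\emph{Step 1: A solution with values in $I_0$ for a fixed time.}
Replace $A$, $K$ and $F$ by $A_0$, $\tilde K(s)=K(m)+A_0(s-m)$ and $\tilde F=\chi_0F$, where $0\le\chi_0\in C_c^\infty(\R)$ equals $1$ near $I_0$. The new coefficients satisfy Assumption~\ref{A} and agree with the old ones on $I_0$. Let $(u,z)$ be an energy solution of the modified problem with data \eqref{data}, and form $\zeta$ with $\tilde K$. By Lemma~\ref{L:apriori}(ii), $u$ and $\zeta$ are bounded in $L^\infty(0,1;H^1)$.

Set $w=u-m-A_0e^{-t}\phi_0$, so that $w(0)=0$. By \eqref{weak} and \eqref{ibp}, the singular term cancels:
\[
(\dot w,\varphi)_{-1}+\int_\Om\nabla w\cdot\nabla\varphi\dd x=\int_\Om k\varphi\dd x\qquad(\varphi\in\sV_0).
\]
Here $k$ is the mean-free part of $A_0e^{-t}N^{-1}\phi_0-\tilde F'(u)+A_0(\zeta-\tilde K(u))$. As $\tilde F'$ is Lipschitz, $k$ is bounded in $L^\infty(0,1;\sV_0)$.

Regard $N$ as a self-adjoint operator on the mean-free functions in $L^2$. Expansion in its eigenfunctions gives $w(t)=\int_0^tNe^{-(t-s)N^2}k(s)\dd s$. For $t\le1$ it follows that
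\[
\|N^{11/8}w(t)\|_2\le C\int_0^t(t-s)^{-15/16}\|N^{1/2}k(s)\|_2\dd s\le Ct^{1/16}.
\]
By elliptic regularity on the ball and interpolation, the domain of $N^{11/8}$ embeds in $H^{11/4}$. This space embeds in $L^\infty$ for $d\le5$. Thus $\|u(t)-m\|_\infty\le\rho+Ct^{1/16}$.

Fix $T_0\in(0,\log2]$ with $CT_0^{1/16}\le\rho$. On $[0,T_0]$ the function $u$ takes values in $I_0$. So $(u,z)$ satisfies the original equations and the original energy inequality there. Continue it from time $T_0$ by Proposition~\ref{P:X}(ii). We obtain an energy solution $(u^-,z^-)$ with data \eqref{data} and
\begin{equation}\label{lower}
u^-\le m+2\rho\quad\text{a.e. in }(0,T_0)\times\Om.
\end{equation}

\emph{Step 2: Perturbed solutions.}
For $0<\ve\le1$ let $(u_\ve,z_\ve)$ be a radial energy solution of the original problem with data $(u^0,z^0+\ve P)$. By \eqref{weak}, for a.e.\ $t\in(0,T_0)$ the function $u_\ve(t)$ solves \eqref{elleq} with $\theta=e^{-t}\in[\frac12,1]$ and with the radial function
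\[
g_\ve=\mu_\ve-F'(u_\ve)+A(u_\ve)\big(\zeta_\ve-K(u_\ve)\big).
\]
By Lemma~\ref{L:apriori}(ii), $u_\ve$ and $\zeta_\ve$ are bounded in $L^\infty(0,T_0;H^1)$, and $\|\nabla\mu_\ve\|_2=\|\dot u_\ve\|_{-1}$ is bounded in $L^2(0,T_0)$. Taking $\varphi=1$ in \eqref{weak} bounds the mean of $\mu_\ve$. Since $H^1\hookrightarrow L^{\gamma r}$, the family $g_\ve$ is bounded in $L^2(0,T_0;L^r)$. By Chebyshev's inequality there is $L$, independent of $\ve$, $M$ and $R$, such that
\[
\big|\{t\in(0,T_0):\|u_\ve(t)\|_{H^1}+\|g_\ve(t)\|_r\le L\}\big|\ge T_0/2.
\]

\emph{Step 3: The second solution.}
For this $L$ take $M$ and $R_0$ from Lemma~\ref{L:ell}. Then fix $R\ge R_0$ so large that \eqref{small} holds. The lemma gives, for every $\ve\in(0,1]$,
\[
\big|\{(t,x)\in(0,T_0)\times\Om:u_\ve(t,x)\ge\ell\}\big|\ge\frac{T_0}2\,|\{\Gamma>R\}|>0.
\]
By Proposition~\ref{P:X}(i), along a sequence $\ve_n\to0$ the solutions converge to an energy solution $(u^+,z^+)$ with data \eqref{data}. We may assume $u_{\ve_n}\to u^+$ almost everywhere. The set of points lying in infinitely many of the sets $\{u_{\ve_n}\ge\ell\}$ obeys the same lower bound on its measure. Hence $u^+\ge\ell$ on a subset of $(0,T_0)\times\Om$ of positive measure. By \eqref{ell} and \eqref{lower}, $u^+\ne u^-$.
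\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sharp}]
The uniqueness assertions follow from Theorem~\ref{T:wp}. In dimension one every $p$ is admissible. The datum $z^0$ of Theorem~\ref{T:nu} lies in $X\subset L^1$, and for $d\ge3$ it lies in $L^p$ for every $p<d/2$. This proves (i), and also (ii) for $d=5$.

For $d\ge6$, take the five-dimensional example with a potential for which $\gamma=1$, and let $B\subset\R^5$ be the unit ball. Extend both solutions to $B\times(0,1)^{d-5}$, constantly in the new variables. Averaging the test functions over those variables shows that \eqref{weak} still holds. The energies and dissipations are unchanged. The extensions are therefore distinct energy solutions with the same data in $D\times L^2$.
\end{proof}

\end{document}
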